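\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\map}{\rightarrow}

\title{Torus actions and limits of split rank two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
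\begin{document}
\maketitle

\begin{abstract}
We prove that a rank $2$ vector bundle on complex projective space of dimension at least $4$ splits if it is invariant under a torus of dimension $2$.
Koll\'ar and Peskine asked whether a limit of split rank $2$ bundles on $\bP^3$ is split.
We show that it is if the family has a $2$-dimensional torus of symmetries which moves the base, or if the splitting of the general fibre extends to a map which nowhere vanishes to second order in the parameter.
All three statements fail in every positive characteristic.
\end{abstract}

\section{Introduction}

A vector bundle is \emph{split} if it is a direct sum of line bundles.
Hartshorne conjectured that every rank $2$ bundle on $\bP^n$ is split for $n \ge 7$ \cite{Ha}.
The Horrocks--Mumford bundle \cite{HM} shows that this fails for $n=4$.
A closely related question is due to Koll\'ar and Peskine (\cite{BC}, p.~278): is a smooth limit of complete intersection curves in $\bP^3$ a complete intersection?
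In terms of bundles, if the general member of a family of rank $2$ bundles on $\bP^3$ is split, is the special member split?
Mohan Kumar showed that the answer is no in positive characteristic \cite{MK1}, and went on to construct new bundles on $\bP^4$ in that setting \cite{MK2}.
In characteristic zero, Ellia and Hartshorne gave a positive answer for curves on surfaces of small degree \cite{EH}, and S.~Kumar restated the case of a trivial general member in terms of morphisms from $\bP^3$ to the affine Grassmannian \cite{Ku}.

We do not settle either problem in general.
We settle them for two classes of bundles, each of which contains nonsplit examples in every positive characteristic.

The first class consists of bundles with torus symmetry.
Kaneyama \cite{Ka} and Klyachko \cite{Kl} proved that a bundle of rank less than $n$ on $\bP^n$ is split if it is equivariant for the maximal torus, which has dimension $n$.
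Ilten and S\"u{\ss} extended this to certain special subtori \cite{IS}.
We show that, in rank $2$, \emph{any} torus of dimension $2$ suffices, for every $n \ge 4$ (Theorem~\ref{thm-torus}).
The same argument answers the question of Koll\'ar and Peskine for families over $\bA^1$ with a $2$-dimensional torus of symmetries which moves the base (Theorem~\ref{thm-eqfamily}).
Our method does not apply to tori of dimension $1$.

The second class involves no symmetry.
Given a family $\cE$ on $\bP^3$ with parameter $t$, a splitting of the general fibre extends to a map $\psi \colon \cO(a) \oplus \cO(b) \map \cE$.
We prove that the special fibre is split unless $\psi$ is divisible by $t^2$ at some point of $\bP^3$ (Theorem~\ref{thm-depth}).
There is no restriction on $a$, on $b$, or on the order of vanishing of $\det \psi$.
In the language of \cite{Ku}, the excluded behaviour is a condition of codimension $4$ on a map from a $3$-fold.
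So a counterexample, if there is one, must be in special position.

Here is an example to keep in mind.
Let $q$ be a power of the characteristic $p>0$ and put $e=cd-ab$.
The syzygies of the three polynomials
$$td^q+ea^q, \qquad tb^q+ec^q, \qquad t^{q+1}$$
form a nontrivial rank $2$ bundle on $\bA^5 \setminus \{0\}$, because $e^q=c^qd^q-a^qb^q$.
It yields a bundle on $\bP^4$ and a family on $\bP^3$ which satisfy our hypotheses and are not split.
Our results say that within these two classes no identity in characteristic zero can replace the Frobenius.

We describe the proof of the first result.
A nonsplit invariant bundle on $\bP^4$ turns out to have five cyclically ordered sections whose consecutive wedge products are powers of the five coordinates.
These sections define a map from a $2$-dimensional torus $T$ to the affine surface $U$ of frieze patterns of period $5$ \cite{Co}.
The surface $U$ carries a logarithmic volume form, and in characteristic zero this forces the map to be \'etale.
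The map need not be proper, but it can only lose sheets along five lines in $U$.
Counting the remaining sheets gives $\chi(T)>0$, which is absurd.
This way of using Euler characteristics is borrowed from work on the Jacobian conjecture, e.g., \cite{Or}.

The paper is arranged as follows.
Section~\ref{graded} states the results on torus actions and reduces them to a system of five equations, which is shown to have no solutions in Section~\ref{pentagon}.
Section~\ref{limits} treats families without symmetry and can be read independently.
The example above is verified in Section~\ref{example}.

\section{Bundles with a torus action} \label{graded}

We state our main result for graded modules and deduce the geometric statements from it.
We then show that a counterexample would have a very rigid form.

\begin{notn}
The ground field is $\bC$, except in Section~\ref{example}.
In this section and the next, $S=\bC[x_0,\ldots,x_4]$ is graded by a lattice $\Lambda$ of rank $3$, and $x_i$ is homogeneous of degree $w_i$.
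We assume that the $w_i$ span $\Lambda \otimes \bQ$ and lie in an open half space.
The indices of the variables are read modulo $5$.
\end{notn}

\begin{thm} \label{thm-graded}
Let $M$ be a finitely generated graded reflexive $S$-module of rank $2$ which is locally free on $\bA^5 \setminus \{0\}$.
Then $M$ is free.
\end{thm}

This follows from Proposition~\ref{prop-reduction} and Theorem~\ref{thm-pentagon} below.

\begin{thm} \label{thm-torus}
Let $E$ be a rank $2$ vector bundle on $\bP^n$, $n \ge 4$.
Suppose there is a torus $H \subset \mathrm{PGL}_{n+1}$ of dimension $2$ such that $h^{*}E \cong E$ for all $h \in H$.
Then $E$ is split.
\end{thm}

\begin{proof}
The inverse image $G \subset \mathrm{GL}_{n+1}$ of $H$ is a torus of dimension $3$, which we may take to be diagonal.
Choose five coordinates whose characters span the rational character group of $G$, and let $\bP^4$ be the corresponding coordinate subspace.
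These characters lie in an open half space because $G$ contains the scalars.
By Horrocks' theorem, a bundle on $\bP^n$ is split if its restriction to some plane is split (\cite{OSS}, Chapter~I, Theorem~2.3.2).
So it is enough to show that $M=\bigoplus_j H^0(\bP^4,E(j))$ is free.

Consider the pairs $(g,\theta)$, where $g \in G$ and $\theta$ is a $g$-semilinear automorphism of $M$ preserving the degree $j$.
They form a linear algebraic group, since $\theta$ is determined by its action on finitely many graded pieces.
This group surjects onto $G$ by hypothesis, so it contains a torus $G'$ mapping isogenously to $G$.
Then $M$ is graded by the characters of $G'$, and Theorem~\ref{thm-graded} applies.
\end{proof}

\begin{thm} \label{thm-eqfamily}
Let a torus $H$ of dimension $2$ act linearly on $\bP^3$ and on $\bA^1$.
Assume that the action on the product is faithful and the action on $\bA^1$ is nontrivial.
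Let $\cE$ be an equivariant rank $2$ bundle on $\bP^3 \times \bA^1$ whose general fibre is split.
Then $\cE_0$ is split.
\end{thm}

\begin{proof}
Let $t$ be the coordinate on $\bA^1$.
The module $M=\bigoplus_j H^0(\cE(j))$ is reflexive over a polynomial ring in five variables, and is locally free away from the $t$-axis.
It is graded by the characters of $\bC^{\times} \times H$, and the assumptions on the action say that the degrees of the variables are as required.
For $c \neq 0$ the bundle $\cE_c$ is split, so $H^1(\cE_c(j))=0$ for all $j$.
Hence $M/(t-c)M=\bigoplus_j H^0(\cE_c(j))$ by base change, and this module is free.
Thus $M$ is locally free away from the origin, and so free by Theorem~\ref{thm-graded}.
\end{proof}

\begin{prop} \label{prop-reduction}
Let $M$ be as in Theorem~\ref{thm-graded} and suppose that $M$ is not free.
Then any three of the $w_i$ are linearly independent.
Moreover, after renumbering the variables, there exist
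\begin{enumerate}
\item monomials $y_i=c_ix_i^{n_i}$, with $c_i \in \bC^{\times}$ and $n_i>0$, and
\item homogeneous elements $q_i \in S$ of degree $\deg y_{i-1}+\deg y_{i+1}-\deg y_i$,
\end{enumerate}
such that
\begin{equation} \label{eq-pent}
y_{i-1}y_{i+1}=q_{i-2}q_{i+2}+y_iq_i \qquad \mbox{for all } i \in \bZ/5\bZ.
\end{equation}
\end{prop}

\begin{proof}
The cone spanned by the five vectors $w_i$ has at least three extremal rays, so one of these rays contains exactly one $w_i$.
Call this vector $w$ and the corresponding variable $t$.
Write $S=A[t]$, where $A$ is the polynomial ring in the other four variables.
There is a linear form on $\Lambda$ which vanishes on $w$ and is positive on the other $w_i$.
The reduction of $M[t^{-1}]$ modulo the variables of $A$ is a graded $\bC[t^{\pm 1}]$-module of rank $2$, so it has a homogeneous basis.
By the graded Nakayama lemma this lifts to a homogeneous basis $e_1,e_2$ of $M[t^{-1}]$.
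After multiplying $e_1$ by a power of $t$, we may assume that $e_1 \wedge e_2$ generates $\det M$ on $\bA^5 \setminus \{0\}$.
We use this generator to regard wedge products as functions.

We first view $M$ as a family of lattices over $B=\Spec A \setminus \{0\}$.
For $x \in B$, the module $M_x=M \otimes_A k(x)$ is a $k(x)[t]$-lattice in $k(x)[t^{\pm 1}]^2$ with determinant $k(x)[t]$.
For $\lambda \in \bZ$ put
$$W_{\lambda}=\{pe_1+p'e_2 \mid \deg_t p<\lambda, \ \deg_t p'<-\lambda\},$$
where $p$ and $p'$ are Laurent polynomials in $t$.
Let $F=Se_1 \oplus Se_2$ and choose $n$ such that $t^nF \subset M \subset t^{-n}F$.
The inclusion $M \subset t^{-n}F$ remains injective at each point of $B$, so its cokernel is flat over $B$.
Hence $M/t^nF$ is a rank $2n$ subbundle of the trivial bundle $t^{-n}F/t^nF$ on $B$.
Its determinant has a homogeneous generator, so its Pl\"ucker coordinates are homogeneous elements of $A$.
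For $|\lambda| \le n$, let $H_{\lambda} \in A$ be the Pl\"ucker coordinate indexed by the vectors
$$t^ie_1 \quad (\lambda \le i<n), \qquad t^je_2 \quad (-\lambda \le j<n),$$
and put $H_{\lambda}=0$ for $|\lambda|>n$.
Adding up the degrees of these vectors, we find that $H_{\lambda}$ has degree
$$d(\lambda)=a+\lambda b+\lambda^2w$$
for some fixed $a,b \in \Lambda$.

We have $H_{\lambda}(x) \neq 0$ if and only if $M_x \cap W_{\lambda}=0$, and in that case $M_x$ is a complement to $W_{\lambda}$.
So if $H_{\lambda} \neq 0$, then $M[H_{\lambda}^{-1}]$ contains unique elements
$$u_{\lambda} \in t^{\lambda}e_1+W_{\lambda}, \qquad v_{\lambda} \in t^{-\lambda}e_2+W_{\lambda}.$$
They are homogeneous by uniqueness.
The product $u_{\lambda} \wedge v_{\lambda}$ is a polynomial in $t$ with leading term $1$.
So it equals $1$, and $u_{\lambda},v_{\lambda}$ is a basis of $M[H_{\lambda}^{-1}]$.
In particular, no $H_{\lambda}$ is a nonzero constant.

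The $H_{\lambda}$ have no common zero on $B$.
Indeed, the multiples of $e_1$ in $M_x$ are generated by $t^{\lambda}e_1$ for some $\lambda$.
The projection of $M_x$ to the second factor is then generated by $t^{-\lambda}e_2$, and so $M_x \cap W_{\lambda}=0$.
It follows that at least four of the $H_{\lambda}$ are nonzero, and that a pure power of each variable of $A$ occurs in some $H_{\lambda}$.
Thus the degree of each variable of $A$ is a positive multiple of some $d(\lambda)$.
Hence $a,b,w$ is a basis of $\Lambda \otimes \bQ$.

Given $\kappa \in \bZ$, there is therefore a linear form taking the value $(\lambda-\kappa)^2$ on $d(\lambda)$ for every $\lambda$.
It is nonnegative on the degrees of the variables of $A$ and zero on $d(\kappa)$.
So $H_{\kappa}$ involves only those variables whose degree is proportional to $d(\kappa)$.
Different values of $\kappa$ give disjoint sets of variables.
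We conclude that $H_{\lambda} \neq 0$ for exactly four values $\lambda_1<\cdots<\lambda_4$, and that these $H_{\lambda_j}$ are powers of the four variables, up to scalars.
Any three of $d(\lambda_1),\ldots,d(\lambda_4),w$ are independent, by the Vandermonde determinant.

We next compare the bases $u_{\lambda_j},v_{\lambda_j}$ over the fraction field $K$ of $A$.
This is the classical relation between Hankel determinants and continued fractions.
Write $u=u_{\lambda_j}=pe_1+p'e_2$, so that $\deg_t p=\lambda_j$.
If $p'=0$ then $u \in W_{\lambda}$ for all $\lambda>\lambda_j$, so $j=4$.
Otherwise let $\deg_t p'=-\kappa$.
Then $\kappa>\lambda_j$ and $u \in W_{\lambda}$ for $\lambda_j<\lambda<\kappa$.
If $m \in M_K \cap W_{\kappa}$, then $u \wedge m$ is a polynomial in $t$ of negative degree, so it vanishes and $m \in K[t]u$.
Comparing the coefficients of $e_2$ gives $m=0$.
Hence $\kappa=\lambda_{j+1}$, and $u$ is a $K$-multiple of $v_{\lambda_{j+1}}$.
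We have shown that $u_{\lambda_j}$ is proportional to $v_{\lambda_{j+1}}$ for $j \le 3$ and that $u_{\lambda_4}$ is proportional to $e_1$.
By symmetry, $v_{\lambda_1}$ is proportional to $e_2$.

Intersect $M$ with the $K(t)$-lines through $v_{\lambda_1},u_{\lambda_1},\ldots,u_{\lambda_4}$.
We obtain five graded reflexive modules of rank $1$.
Let $s_0,\ldots,s_4$ be homogeneous generators.
Then $s_{j-1},s_j$ is a basis of $M[H_{\lambda_j}^{-1}]$ for $1 \le j \le 4$, and $s_4,s_0$ is a basis of $M[t^{-1}]$.
So the five products $s_{j-1} \wedge s_j$, $j \in \bZ/5\bZ$, are nonzero scalar multiples of powers of the five variables.
The exponents are positive since $M$ is not free.
Put
$$y_i=s_{i+2} \wedge s_{i+3}, \qquad q_i=s_{i-1} \wedge s_{i+1},$$
and renumber the variables accordingly.
The degrees are as stated, and (\ref{eq-pent}) is the Pl\"ucker relation among $s_{i+1},\ldots,s_{i+4}$.
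\end{proof}

\section{The pentagon equations} \label{pentagon}

We complete the proof of Theorem~\ref{thm-graded} by establishing the following result.

\begin{thm} \label{thm-pentagon}
Assume that any three of the $w_i$ are linearly independent.
Then the equations (\ref{eq-pent}) have no solution of the form described in Proposition~\ref{prop-reduction}.
\end{thm}

We suppose for the rest of this section that a solution is given.
We attach to it an \'etale map of surfaces and compute the Euler characteristic of the source.

\subsection{The surface $U$}

Let $U \subset \bA^5$ be the variety defined by
\begin{equation} \label{eq-U}
X_i+X_{i-2}X_{i+2}=1, \qquad i \in \bZ/5\bZ.
\end{equation}
Write $\ell_i=(X_i=0) \subset U$ and $U^0=U \setminus \bigcup \ell_i$.
The facts in the next lemma are classical, cf.~\cite{Co}.

\begin{lem} \label{lem-U}
\begin{enumerate}
\item The variety $U$ is a smooth irreducible surface. The form $\Omega=\dlog X_{i-1} \wedge \dlog X_{i+1}$ is independent of $i$, and is regular and nowhere zero on $U$.
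\item The curve $\ell_i$ is an affine line with coordinate $X_{i-1}$. It meets each of $\ell_{i \pm 1}$ transversally in one point and is disjoint from $\ell_{i \pm 2}$.
\item We have $\chi(U^0)=2$.
\item We have $\sum X_i=3+\prod X_i$ on $U$.
\item The image of a nonconstant morphism $\bA^1 \map U$ lies in some $\ell_i$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\ell_i$ the equations reduce to $X_{i \pm 2}=1$ and $X_{i-1}+X_{i+1}=1$.
In particular, the open sets $U_i=(X_{i-1}X_{i+1} \neq 0)$ cover $U$.
Putting $x=X_{i-1}$ and $y=X_{i+1}$, the equations on $U_i$ are equivalent to
$$X_{i-2}=\frac{1-y}{x}, \qquad X_{i+2}=\frac{1-x}{y}, \qquad X_i=\frac{x+y-1}{xy}.$$
So $U_i \cong (\bC^{\times})^2$, and $\dlog X_{i+1} \wedge \dlog X_{i+3}=\dlog x \wedge \dlog y$.
This gives (1) and (2), and (4) follows by substitution.
The set $U^0$ is the complement in $(\bC^{\times})^2$ of the curves $x=1$, $y=1$ and $x+y=1$.
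Their union has Euler characteristic $-2$, whence (3).

For (5), suppose that nonzero polynomials of degrees $d_i$ satisfy (\ref{eq-U}), and that $d_i$ is maximal and positive.
The equation $X_iX_{i+1}=1-X_{i+3}$ shows that $d_{i+1}=0$ and that $d_{i+3}$ is maximal.
Repeating the argument, $d_{i+6}=d_{i+1}$ is maximal, a contradiction.
\end{proof}

\subsection{An \'etale map from a torus}

\begin{notn}
Let $L=\{\mu \in \bZ^5 \mid \sum \mu_iw_i=0\}$, a lattice of rank $2$, and let $T=\Spec \bC[L]$.
The Laurent polynomials
$$X_i=\frac{y_iq_i}{y_{i-1}y_{i+1}}$$
have degree zero, so they are regular functions on $T$.
They satisfy (\ref{eq-U}) by (\ref{eq-pent}), and so define a morphism $\phi \colon T \map U$.

For $\nu \in L^{\vee} \otimes \bR$ and $0 \neq X \in \bC[L]$, write $\nu(X)$ for the minimum of $\nu$ on the exponents of $X$.
Define $u_i \in L^{\vee} \otimes \bQ$ by $u_i(\mu)=\mu_i/n_i$, and let $\sigma_i$ be the cone spanned by $u_{i-1}$ and $u_{i+1}$.
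\end{notn}

\begin{lem} \label{lem-trop}
Each $X_j$ has a unique term at which $u_{i-1}$ and $u_{i+1}$ both attain their minimum.
For $\nu=\alpha u_{i-1}+\beta u_{i+1} \in \sigma_i$ we have
\begin{equation} \label{eq-trop}
(\nu(X_{i-2}),\ldots,\nu(X_{i+2}))=(-\alpha,\ \alpha,\ -\alpha-\beta,\ \beta,\ -\beta).
\end{equation}
\end{lem}

\begin{proof}
Modulo $(x_{i-1},x_{i+1})$, three of the equations (\ref{eq-pent}) read
$$y_iy_{i+2}=q_{i-1}q_{i-2}, \qquad y_iy_{i-2}=q_{i+1}q_{i+2}, \qquad y_iq_i=-q_{i-2}q_{i+2}.$$
Hence each $q_j$ reduces to a nonzero monomial.
This gives the required term of $X_j$.
The values of $u_{i \pm 1}$ on it are read off from the factor $y_j/y_{j-1}y_{j+1}$.
\end{proof}

We call this term the \emph{leading term} of $X_j$ on $\sigma_i$.

\begin{lem} \label{lem-etale}
The morphism $\phi$ is \'etale, and the cones $\sigma_i$ cover $L^{\vee} \otimes \bR$.
There are nonzero rational numbers $a_i$ such that
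$$u_{i-2}+u_{i+2}=a_iu_i \qquad \mbox{and} \qquad \sum a_i=3+\prod a_i.$$
\end{lem}

\begin{proof}
The form $\omega=\phi^{*}\Omega$ is regular on $T$.
It is a product of logarithmic differentials, so it has at most simple poles on the boundary of a smooth toric compactification.
Hence $\omega$ is translation invariant, and we may regard it as an alternating form on $L^{\vee} \otimes \bC$.

By (\ref{eq-trop}), the exponents $\mu^-,\mu^+$ of the leading terms of $X_{i-1},X_{i+1}$ on $\sigma_i$ form the basis of $L \otimes \bQ$ dual to $u_{i-1},u_{i+1}$.
The quotient of $X_{i \pm 1}$ by its leading term is regular on the affine toric surface of $\sigma_i$, with value $1$ at the fixed point.
Evaluating the coefficient of $\omega$ at that point gives $\omega=\mu^- \wedge \mu^+$.
So $\omega \neq 0$, the morphism $\phi$ is \'etale, and
$$\omega(u_{i-1},u_{i+1})=1 \qquad \mbox{for all } i.$$

Thus the sequence $u_0,u_2,u_4,u_1,u_3,u_0$ always turns in the same direction, so the $\sigma_i$ cover the plane.
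It also follows that $u_{i-2}+u_{i+2}=a_iu_i$, where $a_i=\omega(u_{i-2},u_{i+2})$.
If $a_i=0$ then $u_{i-2}$ and $u_{i+2}$ vanish on a common nonzero element of $L$.
This contradicts the independence of $w_{i-1},w_i,w_{i+1}$.
Finally, the Pl\"ucker relation for $u_{i-3},u_{i-1},u_{i+1},u_{i+3}$ is $a_i+a_{i-1}a_{i+1}=1$.
So $X_i=a_{2i}$ defines a point of $U$, and Lemma~\ref{lem-U}(4) applies.
\end{proof}

\begin{lem} \label{lem-degrees}
Let $k$ be the degree of $\phi$ and let $f_i$ be the number of preimages of a general point of $\ell_i$.
Then $a_i>0$ and $f_i \ge a_ik$.
\end{lem}

\begin{proof}
Let $\rho=ru_i$, $r>0$, be the primitive vector of $L^{\vee}$ on the ray of $u_i$.
Choose characters $\xi,\eta$ forming a basis of $L$ such that $\rho(\xi)=0$, $\rho(\eta)=1$ and $u_{i+2}(\xi)=1/m>0$.
Write
$$X_j=\eta^{\rho(X_j)}G_j(\xi,\eta), \qquad g_j(\xi)=G_j(\xi,0),$$
where $G_j \in \bC[\xi^{\pm 1},\eta]$.
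The lowest and highest terms of $g_j$ correspond to the leading terms of $X_j$ on $\sigma_{i+1}$ and $\sigma_{i-1}$ respectively.
Evaluating $u_{i+2}=a_iu_i-u_{i-2}$ on these terms, we find that their degrees in $\xi$ differ by
$$m\bigl(a_iu_i(X_j)-u_{i-2}(X_j)-u_{i+2}(X_j)\bigr).$$
For $j=i$ this number is $ma_i$. So $a_i \ge 0$, and hence $a_i>0$.
For $j=i+2$ it is $0$.
Since $u_{i+2}(X_{i+2})=1$, we get $g_{i+2}=c\xi^m$ with $c \neq 0$, and in particular $m$ is an integer.

We have $\rho(X_i)=r$, $\rho(X_{i-1})=-r$ and $\rho(X_{i+2})=0$.
So the equation $X_iX_{i-1}=1-X_{i+2}$ gives
$$g_ig_{i-1}=1-c\xi^m.$$
Thus $g_i$ has $ma_i$ simple zeros in $\bC^{\times}$, none of which is a zero of $g_{i-1}$.
The curve $(G_i=0)$ meets $(\eta=0)$ transversally at these points, and the restriction of $X_{i-1}$ to the curve has a pole of order $r$ at each.
As $X_{i-1}$ is a coordinate on $\ell_i$, we obtain $f_i \ge a_imr$.

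It remains to show that $k=mr$.
Let $v$ be the $X_i$-adic valuation of $\bC(U)=\bC(X_i,X_{i+2})$, and let $v'$ be an extension of $v$ to $\bC(T)$.
Then $v'$ is divisorial, and $\omega=\dlog X_i \wedge \dlog X_{i+2}$ has a pole along it.
An invariant $2$-form on $T$ has poles only along toric divisors.
For, starting from a smooth toric surface, a blowup creates a new pole only if its centre is a node of the polar curve.
So $v'$ is given by some $\nu \in L^{\vee}$ with $\nu(X_i)>0$ and $\nu(X_{i+2})=0$.
By (\ref{eq-trop}), this forces $\nu$ to lie on the ray of $u_i$.
Hence $\rho$ gives the only extension of $v$.
Its ramification index is $r$ and its residue degree is $m$, so $k=mr$.
\end{proof}

\subsection{The Euler characteristic}

\begin{proof}[Proof of Theorem~\ref{thm-pentagon}]
Let $\tilde{U} \map U$ be the normalisation of $U$ in $\bC(T)$.
By Zariski's main theorem $T$ is an open subset of $\tilde{U}$.
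Since $T$ is affine, its complement is a union of curves.
These curves lie over the lines $\ell_i$ by Lemma~\ref{lem-proper} below.
So $\phi$ is a finite \'etale covering of degree $k$ over $U^0$, and $\tilde{U} \map U$ is branched only over the normal crossing divisor $\bigcup \ell_i$.

Let $\ell_i^0$ be the complement in $\ell_i$ of the two adjacent lines, so that $\chi(\ell_i^0)=-1$.
Its reduced inverse image in $\tilde{U}$ is an \'etale covering, and $\phi^{-1}(\ell_i^0)$ is a union of components of that covering.
Hence $\chi(\phi^{-1}(\ell_i^0))=-f_i$.

Let $h_i$ be the number of points of $T$ over $\ell_i \cap \ell_{i+1}$.
We claim that
$$h_i \ge f_i+f_{i+1}-k.$$
Consider the connected components of the inverse image in $\tilde{U}$ of a small bidisc about this point.
Each is a normal covering branched only over the axes, so it contains a single curve over each axis.
If the curve over $\ell_i$ meets $T$, then the component is unramified along that curve.
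So the components with this property have total degree $f_i$, and likewise for $\ell_{i+1}$.
The components with both properties therefore have total degree at least $f_i+f_{i+1}-k$.
Such a component is unramified in codimension $1$, and so has degree $1$.
It lies in $T$, because $\tilde{U} \setminus T$ has no isolated points.
This proves the claim.

Combining this with Lemmas~\ref{lem-U}, \ref{lem-etale} and \ref{lem-degrees}, we obtain
$$0=\chi(T)=2k-\sum f_i+\sum h_i \ge \sum f_i-3k \ge k\left(\sum a_i-3\right)=k\prod a_i>0,$$
a contradiction.
\end{proof}

The next lemma is the analogue for $T$ of a well known property of polynomial maps of the plane, cf.~\cite{Je}.

\begin{lem} \label{lem-proper}
Every irreducible curve in $\tilde{U} \setminus T$ maps into some $\ell_i$.
\end{lem}

\begin{proof}
Blow up boundary points of a smooth toric compactification of $T$ to obtain a surface $\bar{T}$ such that $\phi$ extends to a morphism $\bar{T} \map \bP^5$ and the given curve corresponds to a boundary component $B_0$.
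The boundary is a normal crossing union of smooth rational curves.
Its dual graph has a unique cycle, formed by the toric divisors.

Let $P$ be the inverse image of the hyperplane at infinity.
It is contained in the boundary, and it is connected because it supports a nef and big divisor.
It contains every toric divisor, since $\nu(X_i)<0$ for $0 \neq \nu \in \sigma_i$.
It does not contain $B_0$.
Hence $B_0$ meets $P$ in at most one point, as otherwise the dual graph would have a second cycle.
So $B_0$ gives a nonconstant morphism $\bA^1 \map U$, and we conclude by Lemma~\ref{lem-U}(5).
\end{proof}

\section{Limits of split bundles} \label{limits}

We now drop all symmetry assumptions.
We show that a nonsplit limit of the simplest local type gives a curve in $\bP^3$ whose conormal bundle has a positive summand, and that no such curve exists in characteristic zero.

\begin{defn}
Let $\Delta=\Spec \bC[[t]]$, and let $\cE$ be a rank $2$ bundle on $\bP^3 \times \Delta$.
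Let $\psi \colon \cO(a) \oplus \cO(b) \map \cE$ be a map which is an isomorphism on the generic fibre.
The \emph{depth} of $\psi$ at a closed point $x \in \bP^3$ is the largest $j$ such that $t^j$ divides the restriction of $\psi$ to $\{x\} \times \Delta$.
\end{defn}

\begin{thm} \label{thm-depth}
If $\psi$ has depth at most $1$ at every point, then the special fibre of $\cE$ is split.
\end{thm}

\begin{rem}
Suppose that $\psi$ is not divisible by $t$, and write $\det \psi=t^N$, up to a unit.
The depth is at most $N/2$, so the hypothesis always holds if $N \le 3$.
If $a=b$, then $\psi$ defines a morphism from $\bP^3$ to a Schubert variety of dimension $N$ in the affine Grassmannian of $\mathrm{GL}_2$, cf.~\cite{Ku}.
The points of depth at least $j$ are those mapping to the Schubert subvariety of codimension $2j$.
\end{rem}

\begin{proof}
After twisting, the source of $\psi$ is $V=\cO \oplus \cO(-k)$ with $k \ge 0$.
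Dividing by $t$ if necessary, we may assume that the restriction $\psi_0 \colon V \map E$ to the special fibre is nonzero.
Suppose that $E$ is not split, and define $N$ as in the remark.
Then $\psi_0$ has generic rank $1$.
The saturation of its image is a subsheaf $s \colon \cO(m) \map E$ with $m \ge -k$.
The zero scheme of $s$ is a curve, nonempty since $E$ is not split.
Its degree is $c_2(E(-m))=m(m+k)$, so $m>0$.

Let $\Gamma_0$ be a reduced irreducible component of this curve, and let $j \ge 1$ be the order of vanishing of $s$ at a general point of $\Gamma_0$.
The $j$-jet of $s$ is a nonzero section of $\Sym^j\Omega_{\bP^3} \otimes E(-m)$ over $\Gamma_0$.
Since $\Sym^j\Omega_{\bP^3}$ is a subbundle of a sum of copies of $\cO(-j)$, we obtain
\begin{equation} \label{eq-jet}
H^0(\Gamma_0,E(-m-1)) \neq 0.
\end{equation}

Let $Z \supset \Gamma_0$ be the zero locus of $\psi_0$, with its reduced structure.
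On $Z \times \Delta$ we have $\psi=t\psi'$, and $\psi'_0$ is nowhere zero by hypothesis.
In particular $N \ge 2$.
If $N=2$ then $\psi'_0$ is an isomorphism, which contradicts (\ref{eq-jet}).
So $N \ge 3$, and the image of $\psi'_0$ is a line subbundle $L \subset E|_Z$.

For an irreducible curve $\Gamma \subset Z$, put $\lambda=\deg(L|_{\Gamma})/\deg \Gamma$.
We claim that $\lambda$ is independent of $\Gamma$.
The map $\psi$ is injective on each $\{x\} \times \Delta$, so $Q=\coker \psi$ is a vector bundle of rank $N$ on $\bP^3$.
Its restriction to $\Gamma$ is an extension of $E|_{\Gamma}$ by $\coker(\psi'|_{\Gamma \times \Delta})$.
The latter is a line bundle on $\Gamma \times \Spec \bC[t]/(t^{N-2})$ with reduction $E/L$.
Hence
$$c_1(Q)=-k-(N-2)(k+\lambda),$$
which proves the claim.
Now $\lambda \ge -k$ since $L$ is a quotient of $V$, so $E/L$ has degree at most $0$ on $\Gamma_0$.
Thus (\ref{eq-jet}) gives $\lambda>m>0$.

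It follows that $Z$ contains no surface.
For, the surjection $V \map L$ is a nowhere vanishing section of $L \oplus L(k)$.
On a surface $D \subset Z$ this bundle would have $c_2=\lambda(\lambda+k)\deg D \neq 0$.
So we may write $\psi_0=s \circ F$, where $F \colon V \map \cO(m)$ vanishes in codimension at least $2$.
Let $I_s$ and $I_F$ be the ideals of the zero schemes of $s$ and $F$, and put $I=I_s+I_F$.

We compute these ideals in the completed local ring $A$ of $\bP^3$ at a closed point $x \in Z$.
Choose bases in which $\psi'_0(x)=\mathrm{diag}(1,0)$.
On $\{x\} \times \Delta$, the top left entry of $\psi$ then has order $1$ and the other entries have order at least $2$.
By Weierstrass preparation and division we can arrange that
$$\psi=\begin{pmatrix} t+z & y \\ y' & h \end{pmatrix},$$
where $z,y,y'$ lie in the maximal ideal of $A$ and $h \in A[[t]]$.
The changes of basis used are diagonal at the closed point.
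Substituting $t=-z$ in the determinant shows that $yy'$ is a unit times $z^N$.
Moreover $z,y,y'$ have no common factor, because their common zeros lie in $Z$.
So $y$ and $y'$ are nonzero and coprime.
Since $A$ is factorial, up to units we have
$$y'=\alpha^N, \qquad y=\beta^N, \qquad z=\alpha\beta, \qquad h|_{t=0}=(\alpha\beta)^{N-1},$$
where $\alpha$ and $\beta$ are coprime nonunits.
Factoring $\psi_0$ as a column times a row gives
$$I_s=(\beta,\alpha^{N-1}), \qquad I_F=(\alpha,\beta^{N-1}), \qquad I=(\alpha,\beta).$$

Thus $I$ defines a local complete intersection curve $C$ with support $Z$.
Let $\cA$ and $\cB$ be the images of $I_F$ and $I_s$ in $I/I^2$.
Since $N \ge 3$, they are locally generated by $\alpha$ and $\beta$ respectively, so $I/I^2=\cA \oplus \cB$.
At each closed point, the surjection $V(-m) \map \cA$ kills the kernel of $\psi'_0$, and the surjection $E^{\vee}(m) \map \cB$ kills the annihilator of $L$.
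Therefore $\cA|_Z \cong L(-m)$ and $\cB|_Z \cong L^{-1}(m)$.
As $\lambda>m$, we have $\deg \cA>0>\deg \cB$ on every component of $Z$.
This contradicts Lemma~\ref{lem-conormal}.
\end{proof}

For a reduced curve the following lemma is immediate from the conormal sequence.
The point is that $C$ may be nonreduced.
The proof uses the familiar fact that differentiation lowers orders of vanishing, cf.~\cite{EKL}.

\begin{lem} \label{lem-conormal}
Let $C \subset \bP^3$ be a local complete intersection curve with ideal $I$.
Suppose that $I/I^2=\cA \oplus \cB$, where $\cA$ and $\cB$ are line bundles on $C$.
Then $\deg \cA<\max(0,\deg \cB)$ on some component of $C_{\mathrm{red}}$.
\end{lem}

\begin{proof}
Let $\pi \colon Y \map \bP^3$ be the normalised blowup of $I$, and write $I\cO_Y=\cO_Y(-D)$ and $D=\sum d_iD_i$.
Each $D_i$ maps finitely onto the ruled surface $\bP(I/I^2|_{\Gamma})$ over a component $\Gamma$ of $C_{\mathrm{red}}$.
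The tautological quotient bundle pulls back to $\cO(-D)$.

Let $\alpha \in I$ be a local lift of a generator of $\cA$.
Then $\pi^{*}\alpha$ has order exactly $d_i$ along $D_i$.
Let $b_i$ be the order along $D_i$ of $d\alpha$, regarded as a section of $\pi^{*}\Omega_{\bP^3}$.
Its image $d(\pi^{*}\alpha)$ in $\Omega_Y$ has order $d_i-1$, because we are in characteristic zero.
So $b_i<d_i$.
Any other choice of $\alpha$ has the form $\alpha'=u\alpha+\gamma$, with $u$ a unit and $\gamma \in I^2$, and then
\begin{equation} \label{eq-change}
d\alpha' \equiv u\,d\alpha \mod I\,\Omega_{\bP^3}.
\end{equation}
In particular $b_i$ does not depend on the choice.

Number the components so that $b_0/d_0$ is minimal, and put $p=b_0$ and $q=d_0$.
Then $(d\alpha)^q$ has order at least $pd_i$ along each $D_i$, with equality for $i=0$.
Since $Y$ is normal, it is a local section of $\pi^{*}\Sym^q\Omega_{\bP^3}(-pD)$, and its restriction to $D_0$ is nonzero.
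By (\ref{eq-change}) and the inequality $b_0<d_0$, a change of $\alpha$ multiplies this restriction by $u^q$.
So these restrictions glue to a nonzero section of $\pi^{*}(\Sym^q\Omega_{\bP^3} \otimes \cA^{-q})(-pD)$ on $D_0$.
Embedding $\Sym^q\Omega_{\bP^3}$ in a sum of copies of $\cO(-q)$, we see that the line bundle
$$\mathcal{N}=\pi^{*}(\cA^{-q}(-q)) \otimes \cO_{D_0}(-pD)$$
has a nonzero section.

Let $\Gamma$ be the image of $D_0$, and let $a$ and $b$ be the degrees of $\cA$ and $\cB$ on $\Gamma$.
Suppose that $a \ge \max(0,b)$.
Then $\pi^{*}\cB^{-1} \otimes \cO_{D_0}(-D)$ is nef, so it has nonnegative intersection with $\mathcal{N}$.
Computing on the ruled surface, this intersection number is a positive multiple of
$$p(a+b)-pb-q(a+\deg \Gamma)=(p-q)a-q\deg \Gamma.$$
But this is negative, since $p<q$.
\end{proof}

\section{An example in positive characteristic} \label{example}

We check that Theorems~\ref{thm-graded}, \ref{thm-torus}, \ref{thm-eqfamily} and \ref{thm-depth} fail over an algebraically closed field $K$ of any characteristic $p>0$.
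The use of Frobenius to produce such bundles is due to Mohan Kumar \cite{MK1}, \cite{MK2}.
We include an example only so that the hypotheses of our theorems can be seen directly.

Let $q>1$ be a power of $p$.
In $S=K[a,b,c,d,t]$ put
$$e=cd-ab, \qquad P=td^q+ea^q, \qquad Q=tb^q+ec^q,$$
so that
$$d^qQ-b^qP=e^{q+1}, \qquad c^qP-a^qQ=te^q.$$
Let $M=\{(u,v) \in S^2 \mid uP+vQ \in (t^{q+1})\}$, the module of syzygies of $P$, $Q$ and $t^{q+1}$.
Where $b$ or $d$ is invertible, the first identity gives $t^{q+1} \in (P,Q)$.
Where $a$ is invertible, the second gives $Q \in (P,t^{q+1})$, and where $c$ is invertible it gives $P \in (Q,t^{q+1})$.
Also $M[t^{-1}]=S[t^{-1}]^2$.
So $M$ is locally free away from the origin.
The polynomials $P$ and $Q$ are homogeneous whenever
$$\deg(ab)=\deg(cd), \qquad \deg t+q\deg d=\deg e+q\deg a,$$
so $M$ is graded by a lattice of rank $3$.

Give $a,b,c,d,t$ the degrees $q-1,q+1,q-1,q+1,0$.
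If $M$ were free, a homogeneous basis of $M$ would also be a basis of $S[t^{-1}]^2$, and so would lie in $K[t]^2$.
But $M \cap K[t]^2=t^{q+1}K[t]^2$, because $P$ and $Q$ are linearly independent over $K$ modulo $t$.
Since $(Q,-P) \in M$, we conclude that $M$ is not free.

Replacing $a,b,c,d$ by their powers according to these degrees gives an equivariant family on $\bP^3$, trivial for $t \neq 0$.
Its special fibre is not split, since otherwise the sections of all its twists would lift and $M$ would be free.
The dual of the inclusion $M \subset S^2$ has depth at most $1$ everywhere.
Indeed, where $b$ or $d$ is nonzero the element $(Q,-P)$ is nonzero modulo $t^2$, and where $a$ or $c$ is nonzero $M$ has a local section with a unit coordinate.
Finally, the degrees $1,1,1,1,2$ are also admissible.
So replacing $t$ by $t^2$ in the original module gives a nonsplit bundle on $\bP^4$ which is invariant under a torus of dimension $2$.

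\end{document}
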